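\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\het}{\mathrm{het}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{On the fusion of E-strings to heterotic strings}
\author{Claude}
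\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F50, 05E05, 81T30}
\keywords{Jacobi forms, E-strings, Hecke operators, Macdonald polynomials}

\begin{abstract}
We construct the M9 domain walls of Haghighat, Lockhart and Vafa for all partitions, as quotients of weak Jacobi forms by theta blocks, and we prove the fusion rule $E+E\to H$ for every number of strings. The numerators of the walls depend on the mass parameter. This dependence can always be removed from the formula for E-strings. It cannot be removed from the formula for four heterotic strings, even after symmetrization.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes the fusion rule $E+E\to H$ of Haghighat, Lockhart and Vafa \cite{HLV} for an arbitrary number of strings. The rule is a system of identities between three families of meromorphic Jacobi forms of lattice index. To describe them, put $e(z)=e^{2\pi iz}$, $q=e(\tau)$ and
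$$[z]=-\frac{\vartheta(\tau,z)}{\eta(\tau)}=q^{1/12}x^{-1/2}(1-x)\prod_{k\ge1}(1-q^kx)(1-q^k/x),\qquad x=e(z).$$
For a finite sum $X=\sum\pm e(z_j)$ let $[X]=\prod[z_j]^{\pm1}$ and $X^*=\sum\pm e(-z_j)$. The elliptic variables are $\zz,\zz'\in E_8\otimes\CC$ and $\ep_1,\dots,\ep_4$ with $\ep_1+\ep_2+\ep_3+\ep_4=0$. We write $t_i=e(\ep_i)$, $\hbar=\ep_1+\ep_2$ and $M=(1-t_1)(1-t_2)$.

The first family consists of the \emph{M5 walls} $W_{\nu\mu}=[t_3E_{\nu\mu}]$ of \cite{HIKLV}. Here $\nu,\mu$ are partitions, their boxes $(i,j)$ are numbered from $(0,0)$, and
$$V_\nu=\sum_{(i,j)\in\nu}t_1^{-i}t_2^{-j},\qquad E_{\nu\mu}=V_\nu+t_1t_2V_\mu^*-MV_\nu V_\mu^*.$$
We put $T_\nu=E_{\nu\nu}=\sum(t_1^{a+1}t_2^{-l}+t_1^{-a}t_2^{l+1})$, where $(a,l)$ runs over the arm and leg lengths of the boxes of $\nu$.

The second family consists of the \emph{elliptic genera of E-strings} $Z_\nn(\tau,\zz,\ep_1,\ep_2,\ep_3)$. They are indexed by \emph{chains}, that is, finitely supported sequences $\nn=(n_0,n_1,\dots)$ of nonnegative integers, and they are defined by a residue formula in \S\ref{sec:E}. The function $Z_{(n)}$ is the usual elliptic genus of $n$ E-strings \cite{KKLPV}. Longer chains belong to the E-string theories of higher rank.

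The third family consists of the \emph{elliptic genera of heterotic strings} \cite{DMVV,HLV},
\begin{equation}\label{eq:het}
\sum_{n\ge0}p^nZ_n^\het=\exp\Big(\sum_{a,d\ge1}\frac{p^{ad}}{ad}\sum_{b\bmod d}\varphi\Big(\frac{a\tau+b}{d},a\zz,a\zz',a\ep\Big)\Big),\qquad
\varphi=-\frac{\Theta_{E_8}(\tau,\zz)\Theta_{E_8}(\tau,\zz')}{\eta^{16}[\ep_1][\ep_2][\ep_3][\ep_4]}.
\end{equation}

For a partition $\nu$ of $n$, let $L_\nu$ be the lattice $\ZZ^2$ with norm form
$$2\sum_{(i,j)\in\nu}(i\ep_1+j\ep_2)(i\ep_1+j\ep_2+\hbar)-(n^2-n)\ep_1\ep_2.$$
We prove the following three theorems.

\begin{theorem}\label{th:walls}
For every $n$ there are unique meromorphic functions $D_\nu(\tau,\zz,\ep_1,\ep_2,\ep_3)$, $\nu\vdash n$, called the \emph{M9 walls}, such that
\begin{equation}\label{eq:walls}
Z_\nn=\sum_{\nu_0\vdash n_0,\ \nu_1\vdash n_1,\ \dots}\frac{D_{\nu_0}}{[T_{\nu_0}]}\prod_{i\ge1}\frac{W_{\nu_{i-1}\nu_i}}{[T_{\nu_i}]}
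\end{equation}
for all chains with $n_0=n$. The numerator $N_\nu=\eta^{8n}[t_3V_\nu]D_\nu$ is a $W(E_8)$-invariant meromorphic Jacobi form of weight $4n$. It has index $E_8(n)\oplus L_\nu$ in $(\zz,\ep_1,\ep_2)$ and is elliptic in $\ep_3$. Its product with $\prod_{\lambda\vdash n}\prod_i\big(\vartheta(\tau,\lambda_i\ep_3)/\eta^3\big)$ is a weak Jacobi form.
\end{theorem}

\begin{theorem}\label{th:fusion}
For every $n$,
$$Z_n^\het=(-1)^n\sum_{\nu\vdash n}\frac{D_\nu(\tau,\zz,\ep_1,\ep_2,\ep_3)\,D_\nu(\tau,\zz',\ep_1,\ep_2,\ep_4)}{[T_\nu]}.$$
\end{theorem}

\begin{theorem}\label{th:mass}
\textup{(i)} For every $n$ there are $W(E_8)$-invariant weak Jacobi forms $N^0_\nu(\tau,\zz,\ep_1,\ep_2)$ of weight $4n$ and index $E_8(n)\oplus L_\nu$ such that $Z_{(n)}=\eta^{-8n}\sum_{\nu\vdash n}N^0_\nu/[T_\nu]$.

\textup{(ii)} Let $S_4$ permute $\ep_1,\dots,\ep_4$. There are no weakly holomorphic Jacobi forms $P_{\pi,\nu}(\tau,\zz,\zz',\ep_1,\ep_2)$, of index $L_\nu(2)$ in $(\ep_1,\ep_2)$, such that
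$$Z_4^\het=\sum_{\pi\in S_4}\pi\Big(\sum_{\nu\vdash4}\frac{P_{\pi,\nu}}{[T_\nu][t_3V_\nu][t_4V_\nu]}\Big).$$
\end{theorem}

The problem comes from M-theory. An E-string is a membrane between an M9-brane and an M5-brane, and a heterotic string is a membrane between two M9-branes. This led the authors of \cite{HLV} to predict that a single vector $(D_\nu)$ computes both elliptic genera. They took the numerators to be independent of the mass $m=(\ep_3-\ep_4)/2$, and they symmetrized the product of two walls in $\ep_1,\dots,\ep_4$. They treated $n\le2$, and Cai, Huang and Sun \cite{CHS} treated $n=3$, by fitting the coefficients of an ansatz and comparing expansions; see also \cite[\S7]{GHKK}. The non-diagonal lattice $L_{(2,1)}$ that appears for $n=3$ was one motivation for the structure theory of weak Jacobi forms of rank two due to Wang and Williams \cite{WW}. We know of no earlier result on the fusion rule for $n\ge4$.

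By Theorem \ref{th:mass}, the ansatz of \cite{HLV} for E-strings is correct for all $n$, but their symmetrized formula for heterotic strings does not extend to $n=4$. Theorem \ref{th:fusion} is a form of the rule that holds in general, and it needs no symmetrization.

The proofs compare functions through their poles. Both sides of each identity have negative index in the direction $\ep_1=-\ep_2$, and their generating series are plethystic exponentials with denominator $M$. These two properties determine such a series from its first terms. This principle comes from the modular bootstrap of \cite{GHKK,DGK}, and our use of $\mathrm{SL}_2(\ZZ)$ to move poles to the real axis follows \cite{Liu}. To verify the second property we use Mellit's admissible kernels \cite{Mel} and Okounkov's factorization lemma \cite{Ok}. The latter is applied to $2$-periodic complexes, in the spirit of \cite{KR}.

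In \S\ref{sec:pre} we collect these tools. In \S\ref{sec:M5} we evaluate a determinant formed from chains of M5 walls. In \S\ref{sec:E} we define $Z_\nn$ and characterize it by its index and its poles. Theorems \ref{th:walls} and \ref{th:fusion} are proved in \S\ref{sec:walls}, and Theorem \ref{th:mass} in \S\ref{sec:mass}.

\section{Preliminaries}\label{sec:pre}

For weak Jacobi forms of lattice index we follow \cite[\S2]{WW}. We record an index by its norm form, so that $[z]$ has weight $0$, index $z^2$ and the multiplier of $\eta^2$. For $X=\sum\pm x_j$ put $\det X=\prod x_j^{\pm1}$, $\Lambda(X)=\prod(1-x_j)^{\pm1}$ and $\theta_+(X)=\prod_{k\ge1}\Lambda(q^kX+q^kX^*)$. Then
\begin{equation}\label{eq:bracket}
[X]=q^{\operatorname{rk}X/12}(\det X)^{-1/2}\Lambda(X)\theta_+(X).
\end{equation}

We call a meromorphic function $f$ \emph{tame of index $\mathcal I$} if there are an integer $k$ and nonzero rational linear forms $l_j$ in the elliptic variables such that $\eta^{2k}f\prod[l_j]$ is a weak Jacobi form of weight $k$ and index $\mathcal I+\sum l_j^2$, for some rational lattice of full rank. Whenever we add tame forms they have the same multiplier, as one sees by counting brackets. The restriction of a tame form to a rational hyperplane that is not a pole is tame: cancel the brackets that vanish there. The same therefore holds for any rational subspace on which $f$ is somewhere holomorphic.

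Let $R$ be the $\CC$-span of the monomials $e(l)$, with $l$ a rational linear form. Let $R'$ be obtained from $R$ by inverting all $1-t_3^k$ and $1-t_4^k$, $k\ge1$. Write $\cR$ and $\cR'$ for the rings of Laurent series in a root of $q$ over $R$ and $R'$. We identify a tame form with its $q$-expansion, whose coefficients lie in the fraction field of $R$. Let $v$ be the vector with $\ep=(1,-1,0,0)$ and all other coordinates zero.

\begin{lemma}\label{lem:rigid}
Let $f$ be tame of index $\mathcal I$, and let $l$ be a nonzero rational linear form.
\begin{itemize}
\item[(i)] Let $\beta\in\QQ$. If no $q$-coefficient of $f$ has a pole along $l=\beta$, then neither does $f$. If this holds for all $\beta\in\QQ$, then $f$ has no pole along any divisor $l=\alpha\tau+\beta$.
\item[(ii)] If $f\in\cR'$ and $\mathcal I(v)<0$, or if $f\in M^{-1}\cR'$ and $\mathcal I(v)<-2$, then $f=0$.
\end{itemize}
\end{lemma}

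\begin{proof}
(i) Along $l=\beta$, each $q$-coefficient of $f\prod[l_j]$ vanishes at least to the order of $\prod[l_j]$. This gives the first claim. Poles can occur only for rational $\alpha,\beta$, and $\mathrm{SL}_2(\ZZ)$ moves any such divisor to one with $\alpha=0$.

(ii) In the first case, (i) shows that $f$ is holomorphic on a general line parallel to $v$. There it is a section of a line bundle of negative degree on an elliptic curve. In the second case, apply this to $[\ep_1][\ep_2]f$.
\end{proof}

We use plethystic notation. The Adams operation $\psi^k$ fixes constants and raises every monomial, including $q$, to the $k$th power. We put $\Exp[F]=\exp\sum_k\psi^k(F)/k$ and write $\Log$ for the inverse. A power series $F=1+\cdots$ in auxiliary variables and alphabets is \emph{admissible} if $M\Log F$ has coefficients in $\cR$. Admissibility over $\cR'$ is defined in the same way.

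Let $H_\nu[X]=\tilde H_\nu(X;t_1^{-1},t_2^{-1})$ be the modified Macdonald polynomials. They are orthogonal for the scalar product $(p_\lambda,p_\mu)=\delta_{\lambda\mu}z_\lambda\prod_i(-\psi^{\lambda_i}M)$, with
$$g_\nu:=(H_\nu,H_\nu)=\nabla_\nu\Lambda(T_\nu),\qquad \nabla_\nu=(-1)^{|\nu|}\det V_\nu.$$
They satisfy $H_\nu[1-u]=\Lambda(uV_\nu)$ and $H_\nu^*[X]=\nabla_\nu^{-1}H_\nu[-X]$, where $*$ inverts $t_1$ and $t_2$. We need two theorems of Mellit \cite{Mel}, both described in his introduction:
\begin{itemize}
\item[(M1)] For each $k\ge1$ the kernel $\sum_\nu H_\nu[X_1]\cdots H_\nu[X_k]/g_\nu$ is admissible.
\item[(M2)] The scalar product of two admissible series in some of their alphabets is admissible, provided it converges formally to a series with constant term $1$.
\end{itemize}
The second statement is universal in the coefficients of the logarithms, so it holds over $\cR$ and over $\cR'$. We call a function $c$ of $k$ partitions \emph{admissible} if the series $\hat c=\sum c(\nu_1,\dots,\nu_k)\prod_iH_{\nu_i}[X_i]/g_{\nu_i}$ is admissible.

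\begin{lemma}\label{lem:adm}
Admissible functions are closed under products and under the summation $c\mapsto\sum_\nu Q^{|\nu|}c/g_\nu$ over one argument. For any monomial $x$, the functions
$$x^{|\nu|},\quad\nabla_\nu^{\pm1},\quad\Lambda(t_3E_{\nu\mu}),\quad\theta_+(t_3E_{\nu\mu}),\quad\theta_+(T_\nu)^{\pm1}$$
are admissible.
\end{lemma}

\begin{proof}
Products in disjoint sets of arguments are clearly admissible. Pairing with the kernel (M1) for $k=3$ identifies two arguments. The substitution $X=Q$ gives the summation, and $X\mapsto xX$ multiplies by $x^{|\nu|}$.

By (M1), $\nabla_\nu=H_\nu[-1]$ is admissible, and so is $\prod_j\Lambda(u_jV_\nu)$ for any number of variables $u_j$. Hence $\Exp[UV_\nu]$ is admissible for an alphabet $U$. Applying $*$ to $\hat c$ shows that $c_\nu^*\nabla_\nu$ is admissible whenever $c_\nu$ is. Taking $c=\nabla^2$ gives $\nabla^{-1}$, and then we get $\Exp[UV_\nu^*]$. By (M2),
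$$\Exp[-MUV_\nu V_\mu^*]=\big(\Exp[XV_\nu],\Exp[XUV_\mu^*]\big)$$
is admissible. Thus $\Exp[UE_{\nu\mu}]$ and $\Exp[UE_{\nu\mu}^*]$ are admissible, and the functions $\theta_+$ are products of $q$-adically convergent specializations of these. Finally take $U=-u$. Each coefficient of the logarithm is then a polynomial in $u$, so we may put $u=t_3$.
\end{proof}

The next statement is a graded version of Okounkov's factorization lemma \cite[Lemma 5.3.4]{Ok} on the affine line; see also \cite{Ren}. We include a proof of the version that we use. It is based on Koszul duality between commutative and Lie algebras.

\begin{lemma}\label{lem:fact}
For each finite set $S$ let $F_S$ be a $\ZZ/2$-graded $\CC[x_s:s\in S]$-module, functorial for bijections, with $F_\emptyset=\CC$. Suppose we are given functorial, associative and supercommutative isomorphisms between $F_S\otimes F_{S'}$ and $F_{S\sqcup S'}$ after inverting $r_{S,S'}=\prod_{s\in S,s'\in S'}(x_s-x_{s'})$. Suppose that everything is graded by monomials, with $x_s$ of degree $t_1$. Assume that the exponents of $q$ in each $F_S$ are discrete and bounded below, and that the part in which the exponents of $q$ and $t_2$ are below any given bound is finitely generated. Then every coefficient of
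$$(1-t_1)\Log\sum_np^n\ch\big(F_{\{1,\dots,n\}}^{S_n}\big),$$
as a series in $p,q,t_2$, is a Laurent polynomial. Here $\ch$ is the supercharacter.
\end{lemma}

\begin{proof}
A given coefficient involves only finitely many graded pieces, so we may truncate in $|S|$, $q$ and $t_2$ and work with finitely generated modules. For all large even $N$, the isomorphisms multiplied by $r_{S,S'}^N$ lift to associative and supercommutative products $F_S\otimes F_{S'}\to F_{S\sqcup S'}$. These preserve degrees once $F_S$ is shifted by $t_1^{-N\binom{|S|}2}$.

Let $\mathcal A_S=\bigoplus_{S'\subseteq S}F_{S'}$ be the resulting augmented algebra, with zero product on overlapping subsets. The multilinear part $\mathcal H_S$ of its Harrison complex is a finite complex of finitely generated $\CC[x_s]$-modules. The bar complex is the symmetric algebra on the shifted Harrison complex. Hence the $S_n$-invariants of $\mathcal H_{\{1,\dots,n\}}$ have as Euler characteristic the coefficient of $p^n$ in
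$$\mathcal L_N=\Log\sum_np^nt_1^{-N\binom n2}\ch\big(F_{\{1,\dots,n\}}^{S_n}\big).$$

Let $S=S'\sqcup S''$ with both parts nonempty. After inverting $r_{S',S''}$, the map $\mathcal A_{S'}\otimes\mathcal A_{S''}\to\mathcal A_S$ induces an isomorphism on the multilinear parts of the Harrison complexes. Harrison homology takes tensor products to direct sums, so $\mathcal H_S$ becomes exact. Its homology is therefore supported on the small diagonal, and is finite over $\CC[\sum x_s]$. This proves the claim for $\mathcal L_N$.

Finally let $\zeta$ be a root of unity, and let $N$ be divisible by its order. The Laurent coefficients of $(1-t_1)\mathcal L_N$ at $t_1=\zeta$ are polynomials in $N$. The polar ones vanish for infinitely many $N$, and hence for $N=0$.
\end{proof}

\section{Chains of M5 walls}\label{sec:M5}

For a chain $\nn$ and a partition $\nu=\nu_0$ of $n=n_0$, put
$$C_\nu^\nn=\sum_{\nu_1\vdash n_1,\ \nu_2\vdash n_2,\ \dots}\ \prod_{i\ge1}\frac{W_{\nu_{i-1}\nu_i}}{[T_{\nu_i}]},\qquad a(\nn)=\sum_{i\ge0}(n_i-n_{i+1})^2,\qquad b(\nn)=\sum_{i\ge1}n_i.$$
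Write $V_\nu=\sum e(\chi)$. Since $[Mx]$ has index $2\ep_1\ep_2$ for every monomial $x$, the tame forms $[T_\nu]$ and $C^\nn_\nu$ have indices
\begin{equation}\label{eq:indC}
\begin{aligned}
\operatorname{ind}[T_\nu]&=\sum_\chi\big(\chi^2+(\hbar-\chi)^2\big)-2n^2\ep_1\ep_2,\\
\operatorname{ind}C_\nu^\nn&=\sum_\chi(\ep_3+\chi)^2+(a(\nn)-n^2)\ep_1\ep_2-2b(\nn)\ep_3\ep_4.
\end{aligned}
\end{equation}
We order the chains with a given $n_0$ componentwise. For $\lambda\vdash n$ let $\nn(\lambda)$ be the chain with $n_{i-1}-n_i=\lambda_i$. If $k_0=0$, then $a(\nn(\lambda)-\mathbf k)=a(\nn(\lambda))+a(\mathbf k)+2\sum_ik_i(\lambda_i-\lambda_{i+1})$. Therefore
\begin{equation}\label{eq:convex}
\nn<\nn(\lambda)\quad\Longrightarrow\quad a(\nn)>a(\nn(\lambda)).
\end{equation}

Let $Q^\nn=\prod_{i\ge1}Q_i^{n_i}$ and $C_\nu=\sum_\nn C_\nu^\nn Q^\nn$. Define $\bar C_\nu^\nn$ to be the coefficient of $Q^\nn$ in $C_\nu/C_\emptyset$. It equals $C_\nu^\nn$ plus a combination of the $C_\nu^{\nn'}$ with $\nn'<\nn$, whose coefficients do not depend on $\nu$. Put $\kappa_\nu=q^{n/12}(\det t_3V_\nu)^{-1/2}$.

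\begin{lemma}\label{lem:ell}
The function $c_\nu=C_\nu/\kappa_\nu$ is admissible. There are linear functionals $\ell_\nn$ on symmetric functions of degree $n$, with $\ell_\nn(p_\mu)\in R[[q]]$, such that $\bar C_\nu^\nn=\kappa_\nu\ell_\nn(H_\nu)$. Up to a nonzero constant,
$$\det\big(\ell_{\nn(\lambda)}(p_\mu)\big)_{\lambda,\mu\vdash n}\equiv\prod_{\lambda\vdash n}\prod_i(1-t_3^{\lambda_i})\pmod q.$$
In particular, this determinant is a unit of $\cR'$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket},
\begin{equation}\label{eq:c}
c_\nu=\sum_{\nu_1,\nu_2,\dots}\ \prod_{i\ge1}\Big(\frac{Q_i}{t_3}\Big)^{|\nu_i|}\,\frac{\Lambda(t_3E_{\nu_{i-1}\nu_i})}{\Lambda(T_{\nu_i})}\cdot\frac{\theta_+(t_3E_{\nu_{i-1}\nu_i})}{\theta_+(T_{\nu_i})},
\end{equation}
and this is admissible by Lemma \ref{lem:adm}. The logarithm of $\hat c/c_\emptyset$ has no term of degree zero in $X$. It therefore lies in the completed algebra generated over $R[[q,Q]]$ by the elements $p_k/\psi^kM$. This algebra is stable under Adams operations, so it contains $\hat c/c_\emptyset$. Let $\ell_\nn$ be the scalar product with the coefficient of $Q^\nn$ in $\hat c/c_\emptyset$.

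In our notation, the vertex operator formula of Carlsson, Nekrasov and Okounkov \cite{CNO} reads
\begin{equation}\label{eq:CNO}
\sum_\mu\frac{\Lambda(uE_{\nu\mu})}{\Lambda(T_\mu)}H_\mu[X]=\Exp\Big[\frac{(1-ut_1t_2)X}{M}\Big]H_\nu[uX+1-u].
\end{equation}
Iterating it gives $c_\nu/c_\emptyset\equiv H_\nu[(1-t_3)(1+Q_1+Q_1Q_2+\cdots)]$ modulo $q$. So modulo $q$, the value $\ell_{\nn(\lambda)}(F)$ is the coefficient of the monomial symmetric function $m_\lambda$ in $F[(1-t_3)X]$. The formula for the determinant follows.
\end{proof}

\begin{theorem}\label{thm:det}
Put $\Pi(z)=\prod_{\lambda\vdash n}\prod_i[\lambda_iz]$ and $\Delta=\det\big(C_\nu^{\nn(\lambda)}\big)_{\nu,\lambda\vdash n}$. Then $\Delta=\det\big(\bar C_\nu^{\nn(\lambda)}\big)$, and up to a nonzero constant
$$\Delta^2=\frac{\Pi(\ep_3)^2\prod_{\nu\vdash n}[T_\nu]}{\Pi(\ep_1)\Pi(\ep_2)}.$$
\end{theorem}

\begin{proof}
For a tuple $\cN=(\nn^\lambda)_{\lambda\vdash n}$ of chains starting with $n$, let $\Delta_\cN$ and $\bar\Delta_\cN$ be the corresponding minors of $C$ and $\bar C$. Let $\cN_0=(\nn(\lambda))_\lambda$. By Lemma \ref{lem:ell}, $\bar\Delta_{\cN_0}\ne0$. This minor is a combination of the $\Delta_\cN$ with $\cN\le\cN_0$. We may therefore choose a minimal $\cN\le\cN_0$ with $\Delta_\cN\neq0$. By minimality, $\Delta_\cN=\bar\Delta_\cN$.

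Let $h$ be the determinant of the $H_\nu$ in the basis $p_\mu$. Orthogonality gives
\begin{equation}\label{eq:h}
h^2\prod_\lambda(p_\lambda,p_\lambda)=\prod_\nu g_\nu.
\end{equation}
Hence the tame form $\Gamma=\Delta_\cN^2\,\Pi(\ep_1)\Pi(\ep_2)/\prod_\nu[T_\nu]$ is a unit of $\cR$ times $\det(\ell_{\nn^\lambda}(p_\mu))^2$. In particular $\Gamma\in\cR$.

Let $a,b$ be the sums of $a(\nn^\lambda)$ and $b(\nn^\lambda)$ over $\lambda$, and let $a_0,b_0$ be these sums for $\cN_0$. Conjugation of partitions gives $\sum_\nu\sum_\chi\chi=-b_0\hbar$ and $a_0=np(n)+2b_0$, where $p(n)$ is the number of partitions of $n$. By \eqref{eq:indC}, the index of $\Gamma$ is
$$2a_0\ep_3^2+2(a-a_0)\ep_1\ep_2-4(b-b_0)\ep_3\ep_4.$$
Lemma \ref{lem:rigid} now gives $a\le a_0$, and \eqref{eq:convex} forces $\cN=\cN_0$. This proves the first claim. Moreover $\Gamma$ is holomorphic of index $2a_0\ep_3^2$, so it depends only on $\tau$ and $\ep_3$.

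We compute $\Gamma$ by putting first $\ep_4=0$ and then $\ep_2=0$. The two products in \eqref{eq:h} vanish to the same order at $t_2=1$, so $h$ does not vanish there. At $u=t_3$ and $t_4=1$ the exponential in \eqref{eq:CNO} is $1$. Hence the quotients $\Lambda(t_3E_{\nu\mu})/\Lambda(T_\mu)$ are then regular at $t_2=1$. At $t_2=t_4=1$ we have $M=0$, and the product of the factors $\theta_+$ in each term of \eqref{eq:c} telescopes to $\theta_+(t_3V_\nu)$. So on this locus $\Delta$ is its leading term in $q$ multiplied by $\prod_\nu\theta_+(t_3V_\nu)$. By Lemma \ref{lem:ell}, $\Gamma/\Pi(\ep_3)^2$ lies in $R[[q]]$. It is therefore holomorphic, of weight and index zero, and bounded at the cusp. So it is constant.
\end{proof}

\section{Elliptic genera of E-strings}\label{sec:E}

We first recall the Jeffrey--Kirwan residue as it is used in \cite{BEHT}. Consider an elliptic function
$$f(u)=\frac{f_0(u)}{\prod_j[\chi_j(u)+\omega_j+c_j]},\qquad u\in\CC^d,$$
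where $f_0$ is holomorphic, the $\omega_j$ are half-periods, and the $\chi_j$ are nonzero integral linear forms that positively span the dual of $\RR^d$. For generic $c_j$ and a generic real linear form $\xi$, put
$$\JK(f)=(-2\pi i)^d\sum_B\sum_{u_*}\frac1{|\det(\chi_j)_{j\in B}|}\Big(f(u)\prod_{j\in B}\chi_j(u-u_*)\Big)\Big|_{u=u_*}.$$
Here $B$ runs over the bases $(\chi_j)_{j\in B}$ whose cone contains $\xi$. The point $u_*$ runs over the common zeros of the corresponding brackets, modulo periods.

Write $\hgt(z)=\operatorname{Im}z/\operatorname{Im}\tau$. The hyperplanes $\chi_j(y)+\hgt(\omega_j)\in\ZZ$ cut $\RR^d/\ZZ^d$ into relatively open cells $\sigma$. Choose a point $y_\sigma$ in each of them. When all $\hgt(c_j)$ are small and positive, put $Z_\sigma=\int_{[0,1]^d}f(x+y_\sigma\tau)\,dx$. By Cauchy's theorem this does not depend on $y_\sigma$.

\begin{lemma}\label{lem:euler}
In this range, $\JK(f)=\sum_\sigma(-1)^{\dim\sigma}Z_\sigma$. In particular, $\JK(f)$ is independent of $\xi$ and is holomorphic there in the $c_j$.
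\end{lemma}

\begin{proof}
Put $\beta_j=\hgt(c_j)$ and $l_j(y)=\chi_j(y)+\hgt(\omega_j)+\beta_j$. For integers $k=(k_j)$ let $P_k(\beta)=\{y:k_j\le l_j(y)<k_j+1\text{ for all }j\}$. The integral of $f$ over $[0,1]^d+y\tau$ has a constant value $Z_k$ on the interior of $P_k(\beta)$. Consider $\sum_kZ_k\operatorname{eu}(P_k(\beta))$, where $k$ is taken modulo translations and $\operatorname{eu}$ is the compactly supported Euler characteristic.

The indicator function of $P_k(\beta)$ is an alternating sum of indicator functions of compact polytopes $\{l_j\ge k'_j\text{ for all }j\}$. For small $\beta\ge0$, such a polytope is empty if and only if it is empty for $\beta=0$. So we may put $\beta=0$ in the Euler characteristics, and the sum equals $\sum(-1)^{\dim\sigma}Z_\sigma$.

For generic $\beta$ the hyperplanes $l_j\in\ZZ$ cross normally. Assign each of their cells to the vertex where $\xi$ is maximal on its closure. At a vertex with basis $B$, write $\xi=\sum_{j\in B}\xi_j\chi_j$. The cells assigned to it are those on which each $l_j$, $j\in B$, is either constant or moves in the direction $-\operatorname{sgn}\xi_j$. A hyperplane is counted with the region above it, so the contributions cancel in pairs unless all $\xi_j$ are positive. In that case they form the alternating sum of the $2^d$ integrals around the vertex. By Cauchy's theorem this is the part of $\JK(f)$ that lies over the vertex.
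\end{proof}

Now fix a chain $\nn$, and write $\zz=(z_1,\dots,z_8)$. Let $\delta$ be an auxiliary variable, and put
$$\gamma=\frac{\delta-\hbar}2,\qquad\rho_i=\frac\hbar2+\delta\sum_{j\ne i}n_j,\qquad K(z)=\frac{[z][z-2\gamma]}{[z+\ep_1][z+\ep_2]}.$$
Put $\mu_1=z_8$, and $\mu_i=m$ for $i\ge2$. For each decomposition $n_0=2k+s$ let $\mathcal W_0=(\pm v_1,\dots,\pm v_k,\omega_1,\dots,\omega_s)$. For $i\ge1$ let $\mathcal W_i$ be a list of $n_i$ variables. Define
\begin{multline}\label{eq:f}
f=\prod_{w\in\mathcal W_0}\frac{[w+z_8+\rho_1+\gamma]\prod_{l\le7}[w+z_l]}{[2w+\ep_1][2w+\ep_2]}\ \prod_\alpha K(\alpha)\\
\times\prod_{i\ge1}\prod_{u\in\mathcal W_i}\Big(\frac{[m+\rho_{i+1}+\gamma+u][m+\rho_{i-1}+\gamma-u]}{[\rho_i+u][\rho_i-u]}\prod_{u'\in\mathcal W_{i-1}}K(\gamma+\mu_i+u'-u)^{-1}\Big).
\end{multline}
Here $\alpha$ runs over the sums $w_a+w_b$ with $a<b$ in $\mathcal W_0$, and over all $n_i^2$ differences $u_a-u_b$ in each $\mathcal W_i$, $i\ge1$. The brackets $[v_a-v_a]$ and $[u_a-u_a]$ are replaced by $\eta^2$. The $d=k+\sum_{i\ge1}n_i$ integration variables are the $v_a$ and the $u$. To read off the forms $\chi_j$, the two denominators of the last factor are written as $[\gamma\pm(\mu_i+u'-u)]$.

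The index of $K(z)$ is $-2\delta z$ plus a term free of $z$. Also $\rho_{i+1}-\rho_{i-1}=\delta(n_{i-1}-n_{i+1})$. It follows that the index of $f$ has the form $\mathcal I+2\sum_a\omega_al_a$, where $\mathcal I$ and the linear forms $l_a$ involve only $\ep$, $\zz$ and $\delta$. So $f$ is elliptic in the integration variables. We set
\begin{equation}\label{eq:Z}
Z_\nn^\delta=\sum_{2k+s=n_0}\frac1{2^{k+s}\,k!\,s!\prod_{i\ge1}n_i!}\ \sum_{\omega_1,\dots,\omega_s}e\Big(\sum_a\hgt(\omega_a)l_a\Big)\JK(f),
\end{equation}
where each $\omega_a$ runs over the four points of order dividing two.

As usual, the residue is computed by a perturbation. We make all the $c_j$ independent, and we shift one numerator bracket for each integration variable so that $f$ remains elliptic. The exponential makes the integrand periodic in the $\omega_a$ and modular of index $\mathcal I$. The perturbed sum is tame, because its denominators are brackets at torsion translates of nonzero linear forms. By Lemma \ref{lem:euler}, it is holomorphic at the unperturbed points where $\ep_1,\ep_2,\gamma$ have small positive height and $m,z_8$ are real. Thus $Z^\delta_\nn$ is well defined and tame.

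\begin{proposition}\label{prop:adm}
The form $Z_\nn^\delta$ has no pole along $\delta=0$. Let $Z_\nn$ be its value there. Then $Z_\nn=O(q^{-n_0/2})$, and $Z=\sum_\nn Z_\nn Q_0^{n_0}Q^\nn$ is admissible.
\end{proposition}

This is our definition of $Z_\nn$. For $\nn=(n)$ one can put $\delta=0$ from the start, and \eqref{eq:Z} is the formula of \cite{KKLPV}. In general it is the elliptic genus of a quiver with gauge group $\mathrm O(n_0)\times\prod\mathrm U(n_i)$, of the kind studied in \cite{GHKKLV,KKL}, and $\delta$ separates its degenerate poles. Theorem \ref{thm:unique} will characterize $Z_\nn$ without reference to this presentation. From \eqref{eq:f},
\begin{equation}\label{eq:indZ}
\operatorname{ind}Z_\nn=n_0\big(\langle\zz,\zz\rangle-\ep_1^2-\ep_2^2\big)+(a(\nn)-n_0)\ep_1\ep_2-2b(\nn)\ep_3\ep_4.
\end{equation}
The value of this form at $v$ is $-n_0-a(\nn)$.

\begin{proof}
We may bound the length of the chains.

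\smallskip
(i) \emph{Reduction to integrals over compact groups.} The cells $\sigma$ have half-integral vertices. By Ehrhart's theorem, the number of points of $\frac1N\ZZ^d$ in $\sigma$ is a polynomial in the even integer $N$, with constant term $(-1)^{\dim\sigma}$. Let $Z_\nn^{(N)}$ be obtained from \eqref{eq:Z} by replacing $\JK(f)$ with $\sum_{y\in(\frac1N\ZZ/\ZZ)^d}\int f(x+y\tau)\,dx$. By Lemma \ref{lem:euler}, it is a polynomial in $N$ with constant term $Z_\nn^\delta$. The coefficients of $\Log Z^{(N)}$ are also polynomials in $N$. It is therefore enough to prove the claims for $Z^{(N)}$ with $N>0$ even.

Group the points $y$ by the multiplicities of their coordinates. The resulting terms correspond to tuples $Y=(Y_0,Y_1,\dots)$ of $\frac1N\ZZ/\ZZ$-graded spaces $Y_i=\bigoplus_yY_{i,y}$ of dimensions $n_i$, where $Y_0$ has a nondegenerate symmetric form of degree zero. The group $G=\operatorname{Aut}Y$ is a product of two orthogonal groups and some general linear groups. Let $\mathcal X$ be the space of degree preserving maps
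$$A_i,B_i\in\operatorname{End}Y_i,\qquad\Phi_i:Y_i\to Y_{i-1},\qquad\Psi_i:Y_{i-1}\to Y_i,\qquad I_i:\CC\to Y_i,\qquad J_i:Y_i\to\CC.$$
Here $A_0$ and $B_0$ are self-adjoint, and the last four maps exist for $i\ge1$. We give their entries the additional weights $\ep_1,\ep_2,\gamma+\mu_i,\gamma-\mu_i,\rho_i,\rho_i$.

Expand $f(x+y\tau)$ in $q$. Each bracket whose argument has integral $\tau$-shift contributes one factor $\Lambda$ that is free of $q$. For the denominators these factors multiply to $\Lambda(\mathcal X^*)$. For the brackets $[\alpha]$ they multiply to the Weyl density of $G$. Weyl's integration formula for $\mathrm O(2k+s)$, on the component with $s\le2$ fixed eigenvalues $\pm1$, has the coefficient $1/(2^{k+s}k!)$. This matches \eqref{eq:Z}, so $Z_\nn^{(N)}=\sum_YZ_Y$, where $Z_Y$ is the integral of the remaining factors over the compact form of $G$.

\smallskip
(ii) \emph{Regularity at $\delta=0$.} Writing $A=\bigoplus A_i$ and so on, consider the equivariant maps
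$$\begin{array}{rccccccl}
\mathbf e=\big(&[A,B]+IJ,&[A,\Psi],&[A,\Phi],&\Phi I,&J\Phi&\big),\\
\mathbf j=\big(&[\Psi,\Phi],&[\Phi,B],&[B,\Psi],&-J\Psi,&\Psi I&\big).
\end{array}$$
On $Y_0$ we keep only the skew-adjoint part of $[\Psi,\Phi]$. The two maps take values in dual representations of $G$, and $\langle\mathbf e,\mathbf j\rangle=0$ by the Jacobi identity. Let $\mathbf e'$ be obtained from $\mathbf e$ by taking the first two entries from $\mathbf j$. Up to sign, the weights of the components of $\mathbf e'$ occur in the numerator of \eqref{eq:f}. So each $q$-coefficient of $Z_Y$ is a finite combination of characters $\ch(H(\mathcal K')\otimes U)^G$. Here $\mathcal K'$ is the Koszul complex of $\mathbf e'$, and $U$ is a finite-dimensional representation.

Extend $A,B,\Phi,\Psi$ to self-adjoint operators on $Y_0\oplus\bigoplus_{i\ge1}(Y_i\oplus Y_i^*)$. By the first fundamental theorem \cite{Pro}, $\CC[\mathcal X]^G$ is generated by traces of words in these operators on the homogeneous summands, and by matrix coefficients of such words between the vectors $I_i\in Y_i$ and $J_i\in Y_i^*$. Where $\mathbf e'=0$, the nilpotent operator $\Phi$ commutes with the other three and kills these vectors. So every generator that contains $\Phi$ vanishes there.

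Consequently $(H(\mathcal K')\otimes U)^G$ is finite over the ring generated by the invariants that do not contain $\Phi$. Their weights are positive at $\delta=0$, $\ep_1=\ep_2=1$, $m=z_8=-2$. Hence the character is regular along $\delta=0$, and the weight spaces remain finite-dimensional there. Lemma \ref{lem:rigid}(i) gives the first claim.

\smallskip
(iii) \emph{A smaller support.} From now on $\delta=0$. Then $K$ is elliptic, and so is the fraction attached to each $u$ in \eqref{eq:f}. The fraction attached to $w\in\mathcal W_0$ becomes doubly periodic after multiplication by $e(\hgt(w)(\sum z_l-2\hbar))$, and the product of these corrections is the exponential in \eqref{eq:Z}. We reduce all $\tau$-shifts to $[0,1)$ and use \eqref{eq:bracket}. The integrand of $Z_Y$ becomes $\Lambda(\mathcal E)\ch(\mathcal U)/\Lambda(\mathcal X^*)$, where $\mathcal E$ has one generator for each component of $\mathbf e$. Here $\mathcal U$ is a tensor product of three kinds of factors.
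\begin{itemize}
\item[(a)] Monomials raised to the powers $\dim Y_{i,y}$, the lines $(\det Y_{0,y})^{\pm2}$, and symmetric or exterior algebras on twists of $Y_{i,y}$ and $Y_{i,y}^*$ by monomials.
\item[(b)] A line of weight $t_1^{-r}$, where $r$ is the number of entries of $\Phi$. It arises from
$$\frac{1-t_2x}{1-t_1t_2x}=t_1^{-1}\,\frac{1-t_1x'}{1-x'},\qquad x'=(t_1t_2x)^{-1}.$$
\item[(c)] Free supercommutative algebras, generated in positive powers of $q$, on two-term complexes whose differential is $\operatorname{ad}A$ or its transpose. The two terms are copies of one homogeneous part of $\operatorname{Hom}(Y_i,Y_j)$, with weights differing by $t_1$. For $i=j=0$ they are its self-adjoint and skew-adjoint parts.
\end{itemize}
The monomial in (a) has $q$-order $|2y-1|-\frac12$ for $i=0$, and $q$-order zero otherwise. This gives the bound $O(q^{-n_0/2})$.

On $\mathcal K=\CC[\mathcal X]\otimes\bigwedge\mathcal E\otimes\mathcal U$, let $d_1$ be the Koszul differential of $\mathbf e$ plus the differential of $\mathcal U$. Let $d_2$ be multiplication by $\mathbf j$. These anticommute, and we put
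$$F_Y=H\big(H(\mathcal K,d_1),d_2\big)^G.$$
The components of $\mathbf e$ kill the $d_1$-homology. The components of $\mathbf j$ kill its $d_2$-homology, because the contractions with the dual basis of $\mathcal E$ anticommute with $d_1$ and supply homotopies. So $F_Y$ is supported on the locus $\mathbf e=\mathbf j=0$.

On this locus the invariants containing $\Psi$ vanish as well, by the argument of (ii). The equation $[A_i,B_i]+I_iJ_i=0$ implies that $A_i,B_i$ are simultaneously triangularizable and that $J_iw(A_i,B_i)I_i=0$ for every word $w$; see \cite[\S2.1]{GG}. Thus all generating invariants vanish when $A$ and $B$ are nilpotent. By the graded Nakayama lemma, each $q$-coefficient of $F_Y$ is finite over the ring generated by the coefficients of the characteristic polynomials of $A$ and $B$ on the $Y_{i,y}$.

We claim that $Z_Y=\ch F_Y$. Exchanging entries of $\mathbf e$ and $\mathbf j$ changes the $2$-periodic complex $\CC[\mathcal X]\otimes\bigwedge\mathcal E$ only by a determinant line and a parity shift. The same factor relates the two expressions for the integrand. Hence $F_Y$ and the Koszul homology in (ii) are pages of two finite spectral sequences that both converge to $H(\mathcal K,d_1+d_2)^G$. Both pages have finite-dimensional weight spaces, so their supercharacters agree. In particular, the denominators of the $q$-coefficients of $Z_Y$ are products of factors $1-t_1^k$ and $1-t_2^k$.

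\smallskip
(iv) \emph{Factorization.} Call each factor of $G$ a colour. A colouring of a finite set $S$ determines a tuple $Y$, in which the dimensions of the defining representations are the sizes of the colour classes. Extend the scalars of $F_Y$ to $\CC[x_s:s\in S]$ by taking the $x_s$ to be the eigenvalues of $A$ on these representations. Let $F_S$ be the direct sum of the resulting modules over all colourings, graded also by $Q_0^{n_0}Q^\nn$.

Let $S=S'\sqcup S''$, and invert $r_{S',S''}$. The generalized eigenspaces of $A$ then split $Y$ as $Y'\oplus Y''$. So we may compute with $A$ block diagonal and with $G$ replaced by $G'\times G''$. Now $\operatorname{ad}A$ is invertible on all off-diagonal blocks. The off-diagonal components of $[A,B]+IJ$, $[A,\Psi]$ and $[A,\Phi]$ can therefore serve as coordinates in place of the off-diagonal blocks of $B$, $\Psi$ and $\Phi$. Divide out by them, by the corresponding generators of $\mathcal E$, and by the off-diagonal generators in (c), which form acyclic complexes.

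This gives a quasi-isomorphism for $d_1$ onto the tensor product of the complexes of $Y'$ and $Y''$. The factors (a) are already multiplicative, and the line (b) is matched by the determinant of $\operatorname{ad}A$ on the off-diagonal blocks of $\Phi$. The map sends $\mathbf j$ to the sum of the two corresponding elements, so it respects $d_2$. Apart from even lines, it is a quotient map of supercommutative algebras, and the determinant just used is symmetric and multiplicative. Hence the induced isomorphisms are associative and supercommutative.

Lemma \ref{lem:fact} now shows that the factors $1-t_1^k$ cancel from the denominators of $M\Log Z^{(N)}$. Since \eqref{eq:f} is symmetric in $\ep_1$ and $\ep_2$, so do the factors $1-t_2^k$.
\end{proof}

We call a chain an \emph{interval} if it has the form $(0,\dots,0,1,\dots,1,0,\dots)$, possibly without initial zeros. These are exactly the nonzero chains with $n_0+a(\nn)\le2$.

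\begin{lemma}\label{lem:interval}
Equation \eqref{eq:walls} holds for intervals, with $D_\emptyset=1$ and $D_{(1)}=\Theta_{E_8}/(\eta^8[\ep_3])$.
\end{lemma}

\begin{proof}
Take $\xi$ with positive coordinates. View the denominators that contain an integration variable as arrows $I_i,J_i,\Phi_i,\Psi_i$, and merge the node $0$ and all copies of $\CC$ into a root. The contributing bases are the spanning trees oriented away from the root. At such a pole and at $\delta=0$, the argument of every other arrow is $\pm\hbar$ or involves $m$ or $z_8$. So we may put $\delta=0$ in each residue. If a tree contains $I_i$ together with $\Phi_i$ or $\Psi_{i+1}$, then a numerator bracket vanishes.

For $n_0=0$ only the tree consisting of all the $I_i$ remains. Each node contributes $[\ep_3][\ep_3+\hbar]/([\ep_1][\ep_2])$, and each pair of adjacent nodes contributes $K(\ep_3)^{-1}$. The product is $C_\emptyset^\nn$.

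For $n_0=\dots=n_r=1$ the trees $\Psi_1,\dots,\Psi_k,I_{k+1},\dots,I_r$ remain, and
$$Z_\nn=\frac1{2\eta^8[\ep_1][\ep_2]}\sum_\omega\ \Xi(z_8+\omega)\prod_{l=1}^8\theta_\omega(z_l).$$
Here the $\theta_\omega$ are the four classical theta functions, and $\Xi$ is an elliptic function that does not depend on $z_1,\dots,z_7$. By Proposition \ref{prop:adm} and Lemma \ref{lem:rigid}, $Z_\nn$ is holomorphic in $\zz$. The four products $\prod_{l\le7}\theta_\omega(z_l)$ are linearly independent. So $\Xi$ has at most one simple pole, and it is constant. At the argument $\ep_3$, the trees with $k\ge1$ contribute zero because of the bracket $[m-u]$ at the node $1$. The remaining tree gives $\Xi=(W_{(1)(1)}/[T_{(1)}])^r$. Since $\frac12\sum_\omega\prod_l\theta_\omega(z_l)=\Theta_{E_8}$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:unique}
The $Z_\nn$ are the only tame forms with index \eqref{eq:indZ} and the multiplier of $\eta^{12n_0}$ that have an admissible generating series and take the values of Lemma \ref{lem:interval} on intervals. In particular, they are invariant under $W(E_8)$, and $Z_\nn=C_\emptyset^\nn$ when $n_0=0$.
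\end{theorem}

\begin{proof}
Let $\nn$ be a componentwise minimal chain at which two such families differ. The difference is also the difference of the corresponding coefficients of the logarithms, so it lies in $M^{-1}\cR$. As $\nn$ is not an interval, Lemma \ref{lem:rigid}(ii) shows that it is zero. For the last two claims, apply this argument to $Z_\nn(w\zz)$ with $w\in W(E_8)$, and to the series $C_\emptyset$.
\end{proof}

\section{Construction and fusion of the M9 walls}\label{sec:walls}

\begin{proposition}\label{prop:d}
There is a function $d_\nu$, admissible over $\cR'$, such that for all chains
\begin{equation}\label{eq:d}
Z_\nn=\sum_{\nu\vdash n_0}\frac{d_\nu}{\kappa_\nu g_\nu}\,C_\nu^\nn.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n=n_0$. For $n=0$, take $d_\emptyset=1$ and apply Theorem \ref{thm:unique}. Let $n\ge1$, and suppose that a function $\tilde d$, admissible over $\cR'$, satisfies \eqref{eq:d} for $n_0<n$. By Lemmas \ref{lem:adm} and \ref{lem:ell}, the series $\tilde Z=\sum_\nu Q_0^{|\nu|}\tilde d_\nu c_\nu/g_\nu$ is admissible over $\cR'$. It agrees with $Z$ modulo $Q_0^n$. Hence the coefficient of $Q_0^n$ in $Z/\tilde Z$ lies in $M^{-1}\cR'[[Q]]$. Let $\bar Z_\nn$ denote the coefficients of $Z/C_\emptyset$. We obtain
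\begin{equation}\label{eq:error}
\bar Z_\nn-\sum_{\nu\vdash n}\frac{\tilde d_\nu}{\kappa_\nu g_\nu}\,\bar C_\nu^\nn\ \in\ M^{-1}\cR'\qquad(n_0=n).
\end{equation}

Consider the matrix whose columns are indexed by the chains with $n_0=n$, and whose rows are the $C_\nu^\nn$ together with $Z_\nn$. We claim that the last row is a combination of the others. If it is not, then since $\Delta\ne0$ there is a nonzero minor with the columns $\nn(\lambda)$, $\lambda\vdash n$, and one further column. Decrease these chains to a minimal tuple $((\nn^\lambda)_\lambda,\nn')$ whose minor $\Delta^+$ is nonzero.

By minimality, $\Delta^+$ does not change when $C$ and $Z$ are replaced by $\bar C$ and $\bar Z$. We may then replace the last row by \eqref{eq:error}. By Lemma \ref{lem:ell}, $\Delta^+$ lies in $h\prod_\nu\kappa_\nu\cdot M^{-1}\cR'$. On the other hand, $\Delta$ is $h\prod_\nu\kappa_\nu$ times a unit of $\cR'$. Thus $\Delta^+/\Delta\in M^{-1}\cR'$.

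The indices \eqref{eq:indC} and \eqref{eq:indZ} depend on the column in the same way, so $\Delta^+$ is tame. By Theorem \ref{thm:det}, so is $\Delta^+/\Delta$. By \eqref{eq:convex}, its index at $v$ is
$$-n-a(\nn')-\sum_\lambda\big(a(\nn^\lambda)-a(\nn(\lambda))\big)\le-n-a(\nn').$$
Lemma \ref{lem:rigid}(ii) forces $\nn'$ to be an interval. Then $n=1$, and $\Delta^+=0$ by Lemma \ref{lem:interval}. This contradiction proves the claim.

So there are $d_\nu$, $\nu\vdash n$, that satisfy \eqref{eq:d}. Put $F=\sum_{\nu\vdash n}(d_\nu-\tilde d_\nu)H_\nu/g_\nu$. By \eqref{eq:error}, all $\ell_{\nn(\lambda)}(F)$ lie in $M^{-1}\cR'$. By Lemma \ref{lem:ell}, so do the coefficients of $F$. Multiply the series $\sum\tilde d_\nu H_\nu/g_\nu$ by $\Exp[F]$. The result is admissible over $\cR'$ and satisfies \eqref{eq:d} for $n_0\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:walls}]
Put $D_\nu=[T_\nu]d_\nu/(\kappa_\nu g_\nu)$. Then \eqref{eq:d} is \eqref{eq:walls}. Since $\Delta\ne0$, the equations for the chains $\nn(\lambda)$ already determine $D_\nu$. By Cramer's rule and Theorems \ref{thm:det} and \ref{thm:unique}, it is tame and $W(E_8)$-invariant. It has the multiplier of $\eta^{14n}$, so $N_\nu$ has weight $4n$ and trivial multiplier. By \eqref{eq:indC} and \eqref{eq:indZ},
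\begin{equation}\label{eq:indD}
\operatorname{ind}D_\nu=n\langle\zz,\zz\rangle+2\sum_\chi\chi(\chi-\hbar)-(n^2-n)\ep_1\ep_2-\sum_\chi(\ep_3+\chi)^2.
\end{equation}
This gives the stated index of $N_\nu$.

The substitution $u\mapsto u-\hbar/2$ in all $\mathcal W_i$, $i\ge1$, makes every argument in \eqref{eq:f} integral in the $z_l$ and $\ep_i$. So $Z_\nn$, and hence $N_\nu$, transforms under the whole lattice $D_8\oplus\ZZ^3$. By Weyl invariance we may replace $D_8$ by $E_8$.

Since $[T_\nu]/g_\nu$ is a unit of $\cR$, we have $D_\nu\in\cR'$. By Lemma \ref{lem:rigid}, $D_\nu$ can have poles only where $\ep_3$ or $\ep_4$ is a torsion point. The functions $Z_\nn$ and $C_\nu^\nn$ have no poles along these divisors. So $\Pi(\ep_3)D_\nu$ is holomorphic, by Cramer's rule and Theorem \ref{thm:det}. Finally, the bound $Z_\nn=O(q^{-n/2})$ gives $D_\nu=O(q^{-5n/12})$, and hence $N_\nu=O(1)$.
\end{proof}

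\begin{proof}[Proof of Theorem \ref{th:fusion}]
Let $F_n$ be the right-hand side. Let $d'_\nu$ be obtained from $d_\nu$ by replacing $(\zz,\ep_3)$ with $(\zz',\ep_4)$. By \eqref{eq:bracket},
$$F_n=\sum_{\nu\vdash n}(t_1t_2)^{-n}\,\theta_+(T_\nu)\,\frac{d_\nu d'_\nu}{g_\nu}.$$
So $\sum p^nF_n$ is admissible over $\cR'$, by Lemma \ref{lem:adm} and Proposition \ref{prop:d}. By \eqref{eq:indC} and \eqref{eq:indD}, each term of $F_n$ is tame of index
$$n\big(\langle\zz,\zz\rangle+\langle\zz',\zz'\rangle-\ep_1^2-\ep_2^2-\ep_3^2-\ep_4^2\big),$$
with trivial multiplier.

The form $Z_n^\het$ is tame with the same index and multiplier. Write $\varphi=\sum_k\varphi_kq^k$, where $\varphi_k\in M^{-1}R'$. The series \eqref{eq:het} equals $\Exp\big[\sum_{d\ge1}\sum_k\varphi_{dk}\,p^dq^k\big]$, so it is also admissible over $\cR'$.

By Lemma \ref{lem:interval}, $F_1=\varphi=Z_1^\het$. Let $n\ge2$, and suppose that the two series agree below degree $n$. Then $F_n-Z_n^\het\in M^{-1}\cR'$. Its index at $v$ is $-2n<-2$, so it vanishes by Lemma \ref{lem:rigid}(ii).
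\end{proof}

Eliminating the walls expresses the heterotic string directly through two families of E-strings.

\begin{corollary}
For $\lambda,\mu\vdash n$ put $G_{\lambda\mu}=\sum_{\nu\vdash n}C_\nu^{\nn(\lambda)}(\ep_3)\,C_\nu^{\nn(\mu)}(\ep_4)/[T_\nu]$. Then $\det G$ is a nonzero constant multiple of $\Pi(\ep_3)\Pi(\ep_4)/(\Pi(\ep_1)\Pi(\ep_2))$, and
$$Z_n^\het=(-1)^n\sum_{\lambda,\mu\vdash n}Z_{\nn(\lambda)}(\zz,\ep_3)\,(G^{-1})_{\mu\lambda}\,Z_{\nn(\mu)}(\zz',\ep_4).$$
\end{corollary}

\begin{proof}
The determinant is given by Theorem \ref{thm:det}. Solve \eqref{eq:walls} for the chains $\nn(\lambda)$ and substitute into Theorem \ref{th:fusion}.
\end{proof}

\section{Numerators that do not depend on the mass}\label{sec:mass}

\begin{proof}[Proof of Theorem \ref{th:mass}]
(i) Expand $N_\nu$ as a Laurent series at $\ep_3=0$, with $\ep_1$ and $\ep_2$ fixed. Let $N_\nu^0$ be the constant term. The index of $N_\nu$ does not involve $\ep_3$, so $N_\nu^0$ is a weak Jacobi form of the same weight and index. For $\nn=(n)$, equation \eqref{eq:walls} reads $Z_{(n)}=\eta^{-8n}\sum_\nu N_\nu/[T_\nu]$. Its left side does not depend on $\ep_3$, so we may take constant terms.

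(ii) Suppose that such an identity exists. Each summand corresponds to a line, a hook or a square of four boxes in a coordinate plane of $\ZZ^4$. Its denominator depends only on this set of boxes, and we collect the summands with the same set. Since $L_{(4)}$ has norm form $40\ep_1^2$, the numerator of the line in direction $i$ depends on $\ep_i$ and on no other $\ep_j$.

All arguments in the denominators are multiples of
$$\ep_i,\qquad\ep_j-k\ep_i\quad(k=1,2,3),\qquad\ep_l-\ep_i-\ep_j,$$
with distinct $i,j,l$. Apart from $\ep_j-\ep_i$ and $\ep_i-\ep_j$, no two of these forms are proportional modulo $\ep_1+\dots+\ep_4$. The function $Z_4^\het$ has poles only where some $\ep_i$ is a torsion point.

The only denominator that vanishes along $\ep_3=\ep_1+\ep_2$ belongs to the square in the plane $(1,2)$. Since $\ep_1,\ep_2$ are coordinates on this hyperplane, the numerator of that square is zero. By symmetry the same holds for all squares.

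Three of the remaining denominators vanish along $\ep_3=2\ep_1$, each to first order. They belong to the line in direction $1$, and to the hooks in the planes $(1,2)$ and $(1,4)$ whose long arm has direction $1$. The three residues add up to zero. On this hyperplane, the other brackets of the hooks that depend on $\ep_1$ alone are $[\ep_1]$ and $[2\ep_1]$. So the residues of the hooks are regular along $\ep_1=1/4$. The denominator of the line contains $[4\ep_1]$, and hence its numerator vanishes at $\ep_1=1/4$.

The whole sum is therefore regular along $\ep_1=1/4$. But $Z_4^\het$ has a pole there, because $\frac14\varphi(4\tau,4\zz,4\zz',4\ep)$ is its only singular term. This is a contradiction.
\end{proof}

\begin{remark}
For two strings the dependence on the mass is explicit. The lattice $L_{(2)}$ has norm form $4\ep_1^2$, so $N_{(2)}/[2\ep_1]$ is a function $\psi(\ep_1,\ep_3)$. By symmetry,
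$$Z_{(2)}=\frac{\psi(\ep_1,\ep_3)-\psi(\ep_2,\ep_3)}{\eta^{16}[\ep_1][\ep_2][\ep_2-\ep_1]}.$$
Hence $\psi$ is $N^0_{(2)}(\ep_1)/[2\ep_1]$ plus a function of $\ep_3$. Since $Z_{(2,1)}$ has no pole along $\ep_3=\ep_1$, equation \eqref{eq:walls} forces $\psi(\ep_1,\ep_1)=0$. Thus
$$N_{(2)}=N^0_{(2)}(\ep_1)-\frac{[2\ep_1]}{[2\ep_3]}\,N^0_{(2)}(\ep_3).$$
The first term is a numerator of the kind used in \cite{HLV}. The second does not affect $Z_{(2)}$, and in Theorem \ref{th:fusion} it takes the place of their symmetrization.
\end{remark}

\end{document}
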